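\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\flip}{flip}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\id}{id}

\title{Shortest mutation sequences for Fock-Goncharov coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

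\begin{document}

\begin{abstract}
Let $G$ be a simply connected, simple, complex Lie group of rank $r$ and Coxeter number $h$. The rotation of a triangle and the flip of a diagonal act on Fock-Goncharov coordinates by sequences of mutations. We determine how many mutations are needed when arbitrary seeds are allowed on all triangles. If the longest element of the Weyl group is $-1$, the minimum is $rh(h-2)/8$ for the rotation and $rh^2/4$ for the flip, and it is attained by explicit sequences. For $\SL(n+1,\C)$ the flip needs $n(n+1)(n+2)/6$ mutations, so the sequence of Fock and Goncharov is shortest. In rank two the shortest flips have lengths $4$, $8$ and $18$. For the remaining groups, $D_n$ with $n$ odd and $E_6$, we find the minimal length of the flip up to a factor less than $3/2$.
\end{abstract}

\maketitle

\section{Introduction}
Fix a simply connected, simple, complex Lie group $G$ and a punctured surface $S$. Coordinates on the moduli space $\A_{G,S}$ of Fock and Goncharov~\cite{FG} are assembled from coordinates on triples of affine flags, one triple for each triangle of an ideal triangulation. The two basic changes of coordinates are the \emph{rotation} of a triangle and the \emph{flip} of a diagonal in a quadrilateral. For $G=\SL(n,\C)$ they were written as sequences of mutations in~\cite[Sec.~10]{FG}. Zickert~\cite{Z} did this for $A_2$, $B_2=C_2$ and $G_2$, with rotations of lengths $0$, $2$, $6$ and flips of lengths $4$, $9$, $24$, and he conjectured that such sequences exist for every $G$. Le~\cite{Le1,Le2} treated the classical groups and $G_2$, Goncharov and Shen~\cite{GS} constructed the cluster structure in general, and Gilles~\cite{Gilles} gave explicit sequences in all types. For related constructions see Ip~\cite{Ip} and Mizuno~\cite{Mizuno}.

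These works produce mutation sequences, but leave open how long such a sequence has to be. The length matters in applications. Each mutation in the flip costs one equation per simplex in the Ptolemy variety of a $3$-manifold~\cite{GTZ,Z}, and one quantum dilogarithm in the quantized flip. The difficulty is that a triangle usually has infinitely many seeds, and that a seed may be chosen freely on each of the four triangles involved in a flip.

Our main result gives the exact minimum over all these choices, both for the rotation and for the flip, for every $G$ except $D_n$ with $n\geq5$ odd and $E_6$. In particular it covers all groups of rank two. The sequences attaining the minimum come from known constructions, applied to powers of a Coxeter element as in~\cite{Gilles}. What is new is the proof that no choice of seeds and mutations does better.

The proof counts red mutations with respect to two test points, which are chosen depending on the four seeds. That the difference of the two counts depends only on the endpoints of the sequence is a tropical form of Nakanishi's dilogarithm identities~\cite{NakDilog}; counts of this kind along bipartite belts are also studied in~\cite{CP}. Bounding a distance by a path independent quantity is the strategy of Sleator, Tarjan and Thurston~\cite{STT}, who used hyperbolic volume. The wall crossing arguments are close to those of~\cite{Muller,BHIT}. For shortest maximal green sequences of a fixed quiver of surface type, see~\cite{GMS}.

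\section{Statement of results}\label{sec:Results}
Let $I$ be the vertex set of the Dynkin diagram of $G$, let $r=|I|$, let $h$ be the Coxeter number, and let $w_0$ be the longest element of the Weyl group. We have $w_0=-1$ exactly for
\begin{equation}
A_1,\quad B_n,\quad C_n,\quad D_n\ (n\text{ even}),\quad E_7,\quad E_8,\quad F_4,\quad G_2.
\end{equation}
Let $\A=G/N$ with $N$ a maximal unipotent subgroup. The configuration spaces $\Conf_3(\A)$ and $\Conf_4(\A)$ carry cluster structures (see Section~\ref{sec:Conf}), and we denote their exchange graphs by $\Gamma_3$ and $\Gamma_4$. The vertices of these graphs are the seeds up to relabeling, and the edges are the mutations.

\begin{definition}
A seed of a triangulated polygon or surface is \emph{subordinate} to the triangulation if it is obtained by gluing seeds in $\Gamma_3$, one for each triangle. These seeds are arbitrary and need not come from reduced words. Let $\ell_{\rot}(G)$ be the smallest distance in $\Gamma_3$ between a seed and its rotation. Let $\ell_{\flip}(G)$ be the smallest distance in $\Gamma_4$ between a seed subordinate to one diagonal and a seed subordinate to the other.
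\end{definition}

All our sequences have the following form. Let $\eta\leq\eta'$ be functions from the mutable vertices of a seed to $\Z_{\geq0}$ with $\eta'-\eta$ even. We let $\mu(\eta,\eta')$ be the sequence which for $T=0,1,2,\dots$ mutates at all vertices $v$ with
\begin{equation}\label{eq:Sequence}
\eta(v)\leq T<\eta'(v),\qquad T\equiv\eta(v)\bmod 2.
\end{equation}
Its length is $\frac12\sum_v(\eta'(v)-\eta(v))$. In our cases the mutations for a fixed $T$ commute.

If $G$ is not of type $A$, then $h=2m$ is even. We then fix a coloring $\zeta\colon I\to\{0,1\}$ giving adjacent vertices different colors, and let $c_0$ and $c_1$ be words listing the vertices of each color. Both $(c_0c_1)^m$ and $(c_1c_0)^m$ are reduced words for $w_0$.

\subsection{Rotations}
The word $(c_0c_1)^m$ gives a seed $t$ in $\Gamma_3$ with mutable vertices $(i,k)$, where $i\in I$ and $1\leq k\leq m-1$. Let
\begin{equation}\label{eq:murot}
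\mu^{\rot}=\mu\big(\zeta_i+k,\ \zeta_i+2m-k\big).
\end{equation}
In type $A$ the seed of Fock and Goncharov is rotation invariant, so $\ell_{\rot}(A_n)=0$.

\begin{theorem}\label{thm:Rotation}
If $w_0=-1$, then $\ell_{\rot}(G)=rh(h-2)/8$. For $G\neq A_1$ the minimum is attained by $t$ and $\mu^{\rot}$.
\end{theorem}

\subsection{The flip}
Two copies of $t$ glue to a seed $q$ in $\Gamma_4$ with mutable vertices $(i,k)$, where $1\leq k\leq 2m-1$, and the diagonal carries those with $k=m$. Let
\begin{equation}\label{eq:muflip}
\mu^{\flip}=\mu\big(\zeta_i+|k-m|,\ \zeta_i+2m-|k-m|\big).
\end{equation}
For $G=A_n$ we instead let $q$ be the seed of Fock and Goncharov. Its mutable vertices are $(i,k)$ with $1\leq i,k\leq n$, the diagonal carries those with $i=k$, and their flip is
\begin{equation}\label{eq:muflipA}
\mu^{\flip}=\mu\big(|i-k|,\ n+1-|n+1-i-k|\big).
\end{equation}

\begin{theorem}\label{thm:Flip}
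Let $G$ be simply connected and simple.
\begin{enumerate}
\item[(i)] If $w_0=-1$, then $\ell_{\flip}(G)=rh^2/4$.
\item[(ii)] If $G=A_n$, then $\ell_{\flip}(G)=n(n+1)(n+2)/6$.
\item[(iii)] If $G$ is $E_6$, or $D_n$ with $n\geq5$ odd, then $rh(h+1)/6\leq\ell_{\flip}(G)\leq rh^2/4-2$.
\end{enumerate}
In cases \textup{(i)} and \textup{(ii)} the minimum is attained by $q$ and $\mu^{\flip}$.
\end{theorem}

The exact values are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
G&A_n&B_n,\,C_n&D_n\ (n\text{ even})&E_7&E_8&F_4&G_2\\\hline
\ell_{\rot}&0&\frac12n^2(n-1)&\frac12n(n-1)(n-2)&252&840&60&6\\
\ell_{\flip}&\binom{n+2}{3}&n^3&n(n-1)^2&567&1800&144&18
\end{array}
\]

\begin{example}
In rank two take $\zeta_1=0$, $\zeta_2=1$, and write $i_k$ for $(i,k)$. The sequences $\mu^{\rot}$ are $(1_1,2_1)$ for $B_2$ and $(1_1,2_1,1_2,1_1,2_2,2_1)$ for $G_2$. These are the rotations of~\cite{Z}, which are therefore shortest. Shortest flips are
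\begin{align*}
B_2&:\quad(1_2;\ 1_1,1_3,2_2;\ 1_2,2_1,2_3;\ 2_2),\\
G_2&:\quad(1_3;\ 1_2,1_4,2_3;\ 1_1,1_3,1_5,2_2,2_4;\ 1_2,1_4,2_1,2_3,2_5;\ 1_3,2_2,2_4;\ 2_3).
\end{align*}
\end{example}

\begin{remark}
We do not determine $\ell_{\flip}$ or $\ell_{\rot}$ for the groups in (iii). Also, in~\cite{Z} the seed on each triangle is dictated by an ordering of the vertices. Our lower bounds hold for any such convention, but the minimum may require a different choice of seeds. We do not claim that $8$ and $18$ are attained with the seeds of~\cite{Z}.
\end{remark}

\subsection{Surfaces and reduced words}
On a surface one might hope to shorten a flip by mutating outside the quadrilateral. This does not lead below our bounds.

\begin{corollary}\label{cor:Surface}
Let $\T$ and $\T'$ be ideal triangulations of $S$ without self-folded triangles, differing by one flip. The lower bounds of Theorem~\ref{thm:Flip} hold for every sequence of mutations on $\A_{G,S}$ from a seed subordinate to $\T$ to a seed subordinate to $\T'$.
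\end{corollary}

Let $n_i(\mathbf i)$ be the number of occurrences of the letter $i$ in a word $\mathbf i$.

\begin{corollary}\label{cor:Words}
If $w_0=-1$, any two reduced words $\mathbf i$ and $\mathbf j$ for $w_0$ satisfy $\sum_{i\in I}n_i(\mathbf i)n_i(\mathbf j)\geq rh^2/4$. In type $A_n$ the same sum is at least $\binom{n+2}{3}$.
\end{corollary}

\section{Seeds, tropical points, and red mutations}\label{sec:Seeds}
In this section we consider any cluster structure with a finite set $V$ of mutable vertices and skew-symmetrizable exchange matrices $B=(b_{vw})$. An arrow $v\to w$ indicates that $b_{vw}>0$. We write $[x]_+=\max(x,0)$, and $e_v$ for the standard basis of $\Z^V$.

\begin{definition}
A \emph{tropical point} $\theta$ assigns to each seed $s$ a vector $y^s(\theta)\in\R^V$, such that a mutation at $k$ changes the coordinates by
\begin{equation}\label{eq:Tropical}
y_k'=-y_k,\qquad y_j'=y_j+[\operatorname{sgn}(y_k)\,b_{jk}]_+\,y_k\quad(j\neq k).
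\end{equation}
The \emph{chamber} $C_s$ is the set where all coordinates $y^s_j$ are positive. A tropical point is \emph{regular} if it lies in some chamber.
\end{definition}

This is the tropicalization of the mutation of $\mathcal X$-coordinates. Each $y^s$ is a bijection onto $\R^V$, and the transition maps are continuous and piecewise linear. If we only mutate inside a subset $V'\subset V$, then the submatrix on $V'$ and the coordinates in $V'$ evolve independently of the rest.

We use the following three known results: sign-coherence~\cite{GHKK}, tropical duality~\cite[Thm.~1.2]{NZ}, and synchronicity~\cite{NakSync}.

\begin{theorem}\label{thm:Known}
Let $u$ and $s$ be seeds.
\begin{enumerate}
\item[(a)] On $C_u$ we have $y^s_j=\langle c_j,y^u\rangle$ for vectors $c_j\in\Z^V$, the \emph{$c$-vectors of $s$ with respect to $u$}. The entries of each $c_j$ are all nonnegative or all nonpositive.
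\item[(b)] The $c_j$ form a basis of $\Z^V$. The coefficients of each $e_k$ in this basis are all nonnegative or all nonpositive.
\item[(c)] Two sequences of mutations starting at $u$ give the same seed up to a permutation of $V$ if and only if they give the same $c$-vectors up to this permutation. In that case they give the same $\mathcal X$-coordinates, and hence the same tropical coordinates, up to this permutation.
\end{enumerate}
\end{theorem}

By (c), the exchange graph does not depend on the frozen vertices, and we ignore them. By (a) and (b), no coordinate of a regular point vanishes.

\subsection{Counting red mutations}
A mutation of $s$ at $j$ is \emph{green} at a regular point $\theta$ if $y^s_j(\theta)>0$, and \emph{red} otherwise. For a path $\gamma$ in the exchange graph, let $|\gamma|$ be its length and $\red(\gamma,\theta)$ its number of red steps. The reversed path has $|\gamma|-\red(\gamma,\theta)$ red steps. The count is constant on each chamber $C_u$, and we denote this value by $\red(\gamma,u)$.

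\begin{lemma}\label{lem:Wall}
Let $u'=\mu_k(u)$, and let $c$ and $c'$ be the $c$-vectors of a seed $s$ at a vertex $j$ with respect to $u$ and $u'$. If $c\neq\pm e_k$, then $c$ and $c'$ have the same sign. If $c=\pm e_k$, then $c'=-c$.
\end{lemma}
\begin{proof}
The closures of $C_u$ and $C_{u'}$ share the facet $y^u_k=0$, and $y^u=y^{u'}$ on this facet. By continuity, $c$ and $c'$ agree outside position $k$. If one of these common entries is nonzero, the signs agree by Theorem~\ref{thm:Known}(a). Otherwise $c,c'\in\{\pm e_k\}$, since each belongs to a basis of $\Z^V$. In this case $y^s$ maps the two chambers to disjoint simplicial cones with a common facet in the hyperplane $y^s_j=0$. The cones lie on opposite sides of this hyperplane, so $c'=-c$.
\end{proof}

Fix $u$ and $k$. For a seed $s$, let $\sigma(s)=\pm1$ be the common sign of the coefficients of $e_k$ in the basis of $c$-vectors of $s$ with respect to $u$.

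\begin{lemma}\label{lem:Count}
For any path $\gamma$ from $s$ to $s'$ we have
\begin{equation}\label{eq:Count}
\red(\gamma,\mu_k(u))-\red(\gamma,u)=\tfrac12\big(\sigma(s)-\sigma(s')\big).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Wall}, the left side is the number of steps with $c$-vector $e_k$ minus the number of steps with $c$-vector $-e_k$. A mutation at $j$ negates $c_j$ and adds multiples of $c_j$ to the other $c$-vectors. It therefore preserves the coefficients of $e_k$ at all vertices other than $j$. If $c_j\neq\pm e_k$, one of these coefficients is nonzero, and $\sigma$ is unchanged. If $c_j=\pm e_k$, then $\sigma$ changes from $\pm1$ to $\mp1$. Now sum over the steps.
\end{proof}

\begin{corollary}\label{cor:Calibration}
If $\gamma$ and $\gamma_0$ have the same initial seed and the same final seed, then $\red(\gamma,\theta)-\red(\gamma_0,\theta)$ is the same for all regular $\theta$. In particular, for all regular $\theta^+$ and $\theta^-$,
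\begin{equation}\label{eq:Calibration}
|\gamma|\geq\red(\gamma_0,\theta^-)-\red(\gamma_0,\theta^+).
\end{equation}
\end{corollary}
\begin{proof}
The right side of~\eqref{eq:Count} depends only on the endpoints, and the exchange graph is connected. This proves the first claim. The right side of~\eqref{eq:Calibration} thus equals $\red(\gamma,\theta^-)-\red(\gamma,\theta^+)$, which is at most $|\gamma|$.
\end{proof}

\section{Preliminaries on configuration spaces}\label{sec:Conf}
Let $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$ be the Cartan matrix, and define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$. The mutable vertices of our quivers each lie on a \emph{level} $i\in I$. Suppose $v$ is on level $i$, $w$ is on level $j$, and the net number of arrows from $v$ to $w$ is $\nu$. Then the exchange matrix has $b_{vw}=\nu$ if $i=j$, and $b_{vw}=-a_{ji}\nu$ otherwise.

A \emph{double word} is a word in the letters $i$ and $\bar i$, for $i\in I$. It determines a quiver as follows~\cite{BFZ,FGAmalg}. The letters $i$ and $\bar i$ divide level $i$ into gaps, and the bounded gaps are the mutable vertices. A letter $i$ with gaps $v$ to its left and $v'$ to its right contributes an arrow $v'\to v$. For each $j$ adjacent to $i$ it also contributes half-arrows $v\to w\to v'$, where $w$ is the gap on level $j$ containing the position of the letter. A letter $\bar i$ contributes the opposite arrows.

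The next theorem collects the geometric input. It is due to Goncharov and Shen~\cite{GS} in this generality; for the moves in (b) see also~\cite{BFZ,FGAmalg,SW}. The signs involved in rotating decorated flags do not affect the exchange graphs.

\begin{theorem}\label{thm:GS}
\ 
\begin{enumerate}
\item[(a)] A side of the triangle, called the base, and a reduced word for $w_0$ determine a seed for $\Conf_3(\A)$, whose mutable part is the quiver of the word. These seeds lie in one exchange graph $\Gamma_3$, on which the rotation acts. Gluing seeds along the edges of a triangulation gives a seed for the polygon or surface, and all seeds obtained in this way are mutation equivalent.
\item[(b)] Take two opposite sides of a quadrilateral as bases, with reduced words $\mathbf i$ and $\mathbf j$. The seeds for the two diagonals have the quivers of the double words $\bar{\mathbf i}\,\mathbf j$ and $\mathbf j\,\bar{\mathbf i}$. One passes from the first seed to the second by moving all barred letters to the right. Replacing $\bar i\,j$ by $j\,\bar i$ is the mutation at the gap between the two letters if $i=j$, and does not change the seed otherwise.
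\item[(c)] If $w_0=-1$, the Donaldson-Thomas transformation of the triangle is $\rot$ or $\rot^{-1}$. That is, for one of the two rotations, the $c$-vectors of the rotation of any seed $s$ with respect to $s$ are the vectors $-e_v$.
\end{enumerate}
\end{theorem}

The flip in (b) has length
\begin{equation}\label{eq:Shuffle}
\sum_{i\in I}n_i(\mathbf i)\,n_i(\mathbf j).
\end{equation}
We refer to the mutable vertices in the interior of a triangle as a \emph{face}. There are no arrows between different faces, and gluing commutes with mutation in a face~\cite{FGAmalg}. Hence the seeds subordinate to a triangulation are exactly those obtained from any one of them by mutating inside the faces.

\section{Height functions}\label{sec:Heights}
Consider the product of the Dynkin diagram with a path, with vertex set $I\times\{1,\dots,l\}$. An edge from $(i,k)$ to $(i,k+1)$ is \emph{horizontal}, and an edge from $(i,k)$ to $(j,k)$ is \emph{vertical}. The sets with fixed $i$ are the \emph{rows}, or levels, and those with fixed $k$ are the \emph{columns}.

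A \emph{height function} is an integer valued function $\eta$ on the vertices which changes by $\pm1$ along each edge. The heights around a square are then either $a,a+1,a,a+1$ or $a,a+1,a+2,a+1$. We call the square \emph{flat} in the first case and \emph{sloped} in the second.

\begin{definition}
The quiver $Q_\eta$ has an arrow along each horizontal edge, pointing downhill, and an arrow along each vertical edge, pointing uphill. In each sloped square it also has an arrow from the vertical neighbor of the lowest corner to the horizontal neighbor of the lowest corner.
\end{definition}

\begin{lemma}\label{lem:Raise}
Mutation of $Q_\eta$ at a local minimum $v$ gives the quiver of the height function obtained by raising $\eta(v)$ by $2$. If $\eta\leq\eta'$ are height functions with $\eta'-\eta$ even, every step of $\mu(\eta,\eta')$ is at a local minimum, and the final quiver is $Q_{\eta'}$.
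\end{lemma}
\begin{proof}
No diagonal arrow meets $v$. So the arrows into $v$ come from its horizontal neighbors, and the arrows out of $v$ go to its vertical neighbors. The mutation reverses these arrows. In each square at $v$ it also adds an arrow from the horizontal to the vertical neighbor of $v$. If the square was sloped, this cancels its diagonal, and the square becomes flat. If it was flat, it becomes sloped with highest corner $v$, and the new arrow is the required diagonal.

Suppose $v$ is mutated at time $T$ in~\eqref{eq:Sequence}. Its current height is $T$. A neighbor $w$ has $\eta(w)\leq T+1\leq\eta'(w)$ and $\eta(w)\equiv T+1\bmod2$, so its current height is $T+1$.
\end{proof}

\subsection{The triangle and the quadrilateral}
\begin{proposition}\label{prop:Identify}
The seeds $t$ and $q$ have the quivers $Q_\eta$, where $\eta$ is the first function in~\eqref{eq:murot}, \eqref{eq:muflip} or~\eqref{eq:muflipA}, respectively. The sequence $\mu^{\flip}$ takes $q$ to a seed $q'$ subordinate to the other diagonal.
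\end{proposition}
\begin{proof}
Number the gaps on each level of $(c_0c_1)^m$ by $0,\dots,m$. Let $i$ and $j$ be adjacent with $\zeta_i=0$. The $k$th letter $i$ gives half-arrows $(i,k-1)\to(j,k-1)\to(i,k)$, and the $k$th letter $j$ gives half-arrows $(j,k-1)\to(i,k)\to(j,k)$. These add up to the vertical and diagonal arrows for $\eta=\zeta_i+k$, and the horizontal arrows agree as well.

The seed $q$ is the seed of the double word $(\bar c_1\bar c_0)^m(c_0c_1)^m$. Its left half is the mirror image of its right half, and the half-arrows in the middle column add up. So its quiver is $Q_\eta$ with $\eta=\zeta_i+|k-m|$.

Number the $2m$ barred groups of letters and the $2m$ unbarred groups outward from the middle. Move the $p$th barred group past the $p'$th unbarred group at time $(p+p')/2-1$. The $a$th letter $\bar i$ and the $b$th letter $i$, counted from the middle, then meet at the vertex $(i,m-a+b)$ at time $\zeta_i+a+b-2$. As $a$ and $b$ run from $1$ to $m$, these are the mutations of~\eqref{eq:muflip}. Theorem~\ref{thm:GS}(b) now gives the claim.

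In type $A_n$, the quiver for $\eta=|i-k|$ consists of two triangular lattices of oriented $3$-cycles, with no arrows along $i=k$. This is the mutable part of the quiver in~\cite[Sec.~10]{FG}. At time $T$ the sequence~\eqref{eq:muflipA} mutates a $(T+1)\times(n-T)$ rectangle of vertices, which is the flip given there. The new diagonal is $i+k=n+1$.
\end{proof}

\subsection{Rows and columns}
By~\eqref{eq:Tropical}, a mutation at a local minimum $v=(i,k)$ negates $y_v$, and its only other effect is
\begin{align}
y_{(i,k\pm1)}&\mapsto y_{(i,k\pm1)}+y_v&&\text{if it is green},\label{eq:Green}\\
y_{(j,k)}&\mapsto y_{(j,k)}-a_{ij}y_v\quad(j\neq i)&&\text{if it is red}.\label{eq:Red}
\end{align}
Thus a green step acts within its row, and a red step acts within its column. This is the factorization property of tropical $Y$-systems~\cite{NakCFT}. In the next lemma we apply one of the two linear rules to a single row or column, whatever the signs, while raising local minima in any order.

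\begin{lemma}\label{lem:Linear}
\ 
\begin{enumerate}
\item[(a)] Apply~\eqref{eq:Green} to a row $1,\dots,l-1$ while raising its heights from $|k-p|$ to $l-|k-(l-p)|$. Each value at which we mutate is a sum of consecutive initial values including $y_p$. The final values are
\[
y'_k=y_{k+p}\ \ (k<l-p),\qquad y'_{l-p}=-\textstyle\sum_ky_k,\qquad y'_k=y_{k-(l-p)}\ \ (k>l-p).
\]
\item[(b)] Apply~\eqref{eq:Green} to a row $1,\dots,m-1$ with positive initial values, while raising its heights from $k$ to $2m-k$. Each value at which we mutate is positive, and $y'_k=-y_{m-k}$.
\item[(c)] Let $h=2m$. Apply~\eqref{eq:Red} to a column with negative initial values, while raising its heights from $\zeta_i$ to $\zeta_i+2m$. Each value at which we mutate is negative, and $y'_i=-y_{i^*}$.
\end{enumerate}
The same holds if a constant is added to all heights.
\end{lemma}
\begin{proof}
In a row write $y_k=x_k-x_{k+1}$. A step at $k$ then interchanges $x_k$ and $x_{k+1}$.

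For (a), extend the heights to $0$ and $l$ by the given formulas, and attach $x_k$ to the edge from $k-1$ to $k$. Initially $x_1,\dots,x_p$ lie on descending edges and the others on ascending edges. Each step interchanges a descending and an ascending edge, so it takes place at a value $x_a-x_b$ with $a\leq p<b$. The final order is $x_{p+1},\dots,x_l,x_1,\dots,x_p$.

In (b), neighboring vertices are mutated alternately, starting with the left one. Up to commutations the steps therefore form the word $(1,\dots,m-1)(1,\dots,m-2)\cdots(1)$. This is a reduced word for the permutation reversing $x_1>\dots>x_m$, which gives both claims.

For (c), write $y_j=\alpha_j(\lambda)$ with $\lambda$ strictly antidominant. A step at $i$ replaces $\lambda$ by $s_i\lambda$. Up to commutations the steps form the reduced word $(c_0c_1)^m$ for $w_0$. So each value at which we mutate is the value of a positive root on the initial $\lambda$, and the final vector is $w_0\lambda$.
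\end{proof}

\section{The rotation}\label{sec:Rotation}
In this section $G$ is not of type $A$, and all seeds and tropical points belong to the triangle. Let
\begin{equation}
W=|\mu^{\rot}|=\tfrac12rm(m-1)=\tfrac18rh(h-2),\qquad K(\theta)=\red(\mu^{\rot},\theta).
\end{equation}
The relabeling $(i,k)\mapsto(i,m-k)$ takes the final heights in~\eqref{eq:murot} to the initial heights plus $m$. Let $t^\tau$ be the seed $\mu^{\rot}(t)$ relabeled in this way. It has the same quiver as $t$.

If $s$ is obtained from $t$ by a sequence of mutations $\alpha$, let $s^\tau$ be obtained from $t^\tau$ by the same sequence. This defines an automorphism of $\Gamma_3$. Define $\tau$ on tropical points by $y^t(\tau\theta)=y^{t^\tau}(\theta)$. Then $y^s(\tau\theta)=y^{s^\tau}(\theta)$ for all $s$, so $\tau$ permutes the chambers.

The periodicity in the next lemma is a case of Zamolodchikov periodicity~\cite{Keller,SW}. We include the proof because we need the number of red steps.

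\begin{lemma}\label{lem:Period}
For $\theta\in C_t$ we have $K(\theta)=0$ and $y^{t^\tau}(\theta)=-y^t(\theta)$. The map $\tau^3$ permutes the coordinates $y^t$ by $(i,k)\mapsto(i^*,k)$, and every regular $\theta$ satisfies
\begin{equation}\label{eq:ThreeK}
K(\theta)+K(\tau\theta)+K(\tau^2\theta)=2W.
\end{equation}
\end{lemma}
\begin{proof}
Let $\theta\in C_t$ and $y=y^t(\theta)$. By induction on the steps and Lemma~\ref{lem:Linear}(b), all steps of $\mu^{\rot}$ are green, and the final coordinate at $(i,k)$ is $-y_{(i,m-k)}$. This proves the first statement.

Now perform $\mu^{\rot}$ twice more, relabeling each time. In the original labels this raises the heights from $\zeta_i+2m-k$ to $\zeta_i+2m+k$, and then to $\zeta_i+4m-k$. So every column is raised by $2m$, starting from negative coordinates. By induction and Lemma~\ref{lem:Linear}(c), all these $2W$ steps are red, and the final coordinate at $(i,k)$ is $y_{(i^*,m-k)}$.

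By Theorem~\ref{thm:Known}(c), the threefold path is closed in $\Gamma_3$, and $\tau^3$ is the stated permutation on all tropical points. The left side of~\eqref{eq:ThreeK} is the number of red steps of this closed path. It equals $2W$ on $C_t$. Comparing with the empty path in Corollary~\ref{cor:Calibration} gives the same value at every regular point.
\end{proof}

Let $\alpha$ be a path from $t$ to $s$, and put $A(\theta)=\red(\alpha,\theta)$. Let $\gamma_\alpha$ be the path from $s$ to $s^\tau$ which follows $\alpha$ backward, then $\mu^{\rot}$, and then $\alpha$ starting at $t^\tau$. We have
\begin{equation}\label{eq:Conjugate}
\red(\gamma_\alpha,\theta)=|\alpha|+f(\theta),\qquad\text{where}\quad f(\theta)=K(\theta)+A(\tau\theta)-A(\theta).
\end{equation}
The following lemma lets us deal with arbitrary seeds. Its first part is the mutation invariance of reddening sequences; compare~\cite{Muller,BHIT}.

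\begin{lemma}\label{lem:Key}
On $C_s$ we have $y^{s^\tau}=-y^s$ and $f=0$.
\end{lemma}
\begin{proof}
We use induction on $|\alpha|$. The case $s=t$ is contained in Lemma~\ref{lem:Period}. Assume both claims for $\alpha$. Let $\alpha'$ be $\alpha$ followed by a mutation at $k$, and let $u=\mu_k(s)$, so that $u^\tau=\mu_k(s^\tau)$.

On the common facet of $C_s$ and $C_u$, the $k$th coordinates of $y^s$ and $y^{s^\tau}$ vanish. On this facet we therefore have $y^{u^\tau}=y^{s^\tau}=-y^s=-y^u$. It follows that the $c$-vectors of $u^\tau$ with respect to $u$ satisfy $c_j=-e_j+n_je_k$ for $j\neq k$, with integers $n_j$. The $k$th $c$-vector of $u^\tau$ with respect to $s$ is $e_k$, so $c_k=-e_k$ by Lemma~\ref{lem:Wall}. Theorem~\ref{thm:Known}(a) gives $n_j\leq0$. Since $e_j=-c_j-n_jc_k$, Theorem~\ref{thm:Known}(b) gives $n_j\geq0$. Hence $y^{u^\tau}=-y^u$ on $C_u$.

The path $\gamma_{\alpha'}$ consists of the step from $u$ to $s$, the path $\gamma_\alpha$, and the step from $s^\tau$ to $u^\tau$. On $C_u$ the first step is green. So is the last, since $y_k^{s^\tau}=-y_k^{u^\tau}=y^u_k>0$. Apply Lemma~\ref{lem:Count} with base seed $s$. As $\sigma(s)=1$ and $\sigma(s^\tau)=-1$, we get
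\[
\red(\gamma_{\alpha'},u)=\red(\gamma_\alpha,u)=\red(\gamma_\alpha,s)+1=|\alpha|+1=|\alpha'|.
\]
By~\eqref{eq:Conjugate}, this is the second claim for $\alpha'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Rotation}}
For $A_1$ there are no mutable vertices, so assume $G\neq A_1$. By Lemma~\ref{lem:Key} and Theorems~\ref{thm:Known}(c) and~\ref{thm:GS}(c), the automorphism $s\mapsto s^\tau$ is $\rot$ or $\rot^{-1}$. Both rotations move a given seed by the same distance, and $\mu^{\rot}$ is a path of length $W$ from $t$ to $t^\tau$. It remains to show that every path $\gamma$ from a seed $s$ to $s^\tau$ has length at least $W$.

Choose a path $\alpha$ from $t$ to $s$ and a point $z\in C_s$. Since $w_0=-1$, we have $\tau^3=\id$. In the sum $f(z)+f(\tau z)+f(\tau^2z)$ the terms involving $A$ cancel, so the sum is $2W$ by~\eqref{eq:ThreeK}. As $f(z)=0$, one of $f(\tau z)$ and $f(\tau^2z)$ is at least $W$. Apply~\eqref{eq:Calibration} with $\gamma_0=\gamma_\alpha$, with $\theta^+=z$, and with $\theta^-$ the corresponding point $\tau z$ or $\tau^2z$. This gives $|\gamma|\geq W$.\qed

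\section{The flip}\label{sec:Flip}
Let $\gamma$ be a path in $\Gamma_4$ from a seed subordinate to the diagonal of $q$ to a seed subordinate to the diagonal of $q'$. Each of $q$ and $q'$ has a left and a right face. The initial seed of $\gamma$ is obtained from $q$ by paths $\alpha_L$ and $\alpha_R$ in its two faces. The final seed is obtained from $q'$ by paths $\alpha'_L$ and $\alpha'_R$ in its two faces.

Let $\gamma_0$ follow $\alpha_L$ and $\alpha_R$ backward, then $\mu^{\flip}$, and then $\alpha'_L$ and $\alpha'_R$. It has the same endpoints as $\gamma$. For a tropical point $\theta$, let $\theta_L$ and $\theta_R$ be its coordinates on the faces of $q$, and let $\theta'_L$ and $\theta'_R$ be its coordinates on the faces of $q'$. The colors of the steps inside a face depend only on the coordinates of that face. Writing $A_L,A_R,A'_L,A'_R$ for the numbers of red steps of the four paths, we get for regular $\theta$
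\begin{equation}\label{eq:Total}
\red(\gamma_0,\theta)=|\alpha_L|+|\alpha_R|+\red(\mu^{\flip},\theta)-A_L(\theta_L)-A_R(\theta_R)+A'_L(\theta'_L)+A'_R(\theta'_R).
\end{equation}
We know nothing about the four paths. We therefore look for two test points at which as many as possible of the last four terms agree.

\subsection{Test points}
Assume that $G$ is not of type $A$. For $1\leq k\leq m-1$, identify the vertex $(i,m\mp k)$ with the vertex $(i,k)$ of $t$ when it is viewed in $q$, and with the vertex $(i,m-k)$ of $t$ when it is viewed in $q'$. This identifies the quiver of each of the four faces with that of $t$. So $\theta_L,\theta_R,\theta'_L,\theta'_R$ become tropical points of the triangle.

Let $p_L$ and $p_R$ be regular points of the triangle and let $M>0$. Let $\theta^\pm(p_L,p_R)$ be the tropical point with $\theta_L=p_L$ and $\theta_R=p_R$, and with all coordinates in the middle column of $q$ equal to $\pm M$.

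\begin{lemma}\label{lem:Test}
For $M$ large, both points are regular, and we have
\begin{align}
\red(\mu^{\flip},\theta^+)&=0,&(\theta^+)'_L&=p_R,&(\theta^+)'_R&=p_L,\label{eq:Plus}\\
\red(\mu^{\flip},\theta^-)&=rm+K(p_L)+K(p_R),&(\theta^-)'_L&=\tau p_L,&(\theta^-)'_R&=\tau p_R.\label{eq:Minus}
\end{align}
\end{lemma}
\begin{proof}
We write $O(1)$ for quantities bounded independently of $M$.

Consider $\theta^+$. As long as all steps are green, each row evolves as in Lemma~\ref{lem:Linear}(a) with $l=2m$ and $p=m$. The next step then takes place at a value $M+O(1)$, so it is green too. The final values in that lemma give~\eqref{eq:Plus}. Since $p_L$ and $p_R$ are regular, mutations inside the faces of $q$ make all face coordinates positive. They change the middle coordinates by $O(1)$, so $\theta^+$ is regular.

Consider $\theta^-$. As long as all steps in the middle column are red, they do not affect the other columns, by~\eqref{eq:Red}. The steps to the left of the middle column form a copy of $\mu^{\rot}$, and so do those to the right. The two sides thus evolve as in the triangle, starting from $p_L$ and $p_R$, and they change the middle coordinates only by $O(1)$. So up to an error $O(1)$, the middle column evolves as in Lemma~\ref{lem:Linear}(c) with all initial values $-M$. In that evolution the values at which we mutate are at most $-M$, and the final values are $M$. By induction all $rm$ steps in the middle column are red, and~\eqref{eq:Minus} follows. The middle coordinates in $q'$ are $M+O(1)$, and $\tau p_L$ and $\tau p_R$ are regular. Hence $\theta^-$ is regular, as before.
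\end{proof}

\begin{proposition}\label{prop:Bound}
If $G$ is not of type $A$, then every regular point $p$ of the triangle satisfies
\begin{equation}\label{eq:Bound}
|\gamma|\geq rm+K(p)+K(\tau p)+A_L(\tau^2p)-A_L(p).
\end{equation}
\end{proposition}
\begin{proof}
Take $\theta^-=\theta^-(p,\tau p)$ and $\theta^+=\theta^+(\tau^2p,\tau p)$. By Lemma~\ref{lem:Test}, the quadruples $(\theta_L,\theta_R,\theta'_L,\theta'_R)$ at these two points are
\[
(p,\ \tau p,\ \tau p,\ \tau^2p)\qquad\text{and}\qquad(\tau^2p,\ \tau p,\ \tau p,\ \tau^2p).
\]
They differ only in the first entry. Now insert~\eqref{eq:Total} into~\eqref{eq:Calibration}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Flip}}
The sequence~\eqref{eq:muflip} has length $rm^2=rh^2/4$, and~\eqref{eq:muflipA} has length $\sum_{T=0}^{n-1}(T+1)(n-T)=\binom{n+2}3$. By Proposition~\ref{prop:Identify}, this gives the upper bounds in (i) and (ii).

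(i) The group $A_1$ is covered by (ii), so assume $G\neq A_1$. Let $s$ be the seed of the triangle reached from $t$ by $\alpha_L$, choose $z\in C_s$, and put $p=\tau z$. Since $\tau^3=\id$, we have $\tau^2p=z$. By~\eqref{eq:Bound} and~\eqref{eq:ThreeK},
\[
|\gamma|\geq rm+2W-\big(K(z)+A_L(\tau z)-A_L(z)\big).
\]
The expression in parentheses vanishes by Lemma~\ref{lem:Key}. Hence $|\gamma|\geq rm+rm(m-1)=rh^2/4$.

(ii) Let $M>n$. Let $\theta^\pm$ have coordinate $\pm M$ at the diagonal vertices of $q$, and coordinate $1$ at all other vertices. The point $\theta^+$ lies in $C_q$. Apply Lemma~\ref{lem:Linear}(a) to row $i$, with $l=n+1$ and $p=i$. It shows that all steps of $\mu^{\flip}$ are green at $\theta^+$, and that all face coordinates in $q'$ equal $1$.

In type $A$ the rules~\eqref{eq:Green} and~\eqref{eq:Red} have the same form, and the heights in~\eqref{eq:muflipA} are symmetric in $i$ and $k$. So Lemma~\ref{lem:Linear}(a) also applies to column $k$, with $p=k$. It shows that all steps of $\mu^{\flip}$ are red at $\theta^-$. It also shows that in $q'$ the face coordinates equal $1$ and the diagonal coordinates equal $M-n+1$. In particular $\theta^-\in C_{q'}$.

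The last four terms of~\eqref{eq:Total} thus agree at $\theta^+$ and $\theta^-$, and~\eqref{eq:Calibration} gives $|\gamma|\geq|\mu^{\flip}|$.

(iii) By Lemma~\ref{lem:Period} we have $\tau^6=\id$. Add the inequalities~\eqref{eq:Bound} for $p,\tau p,\dots,\tau^5p$. The terms involving $A_L$ cancel, and~\eqref{eq:ThreeK} gives $6|\gamma|\geq6rm+8W$. Hence $|\gamma|\geq rm(2m+1)/3=rh(h+1)/6$.

For the upper bound choose $i\neq i^*$, and choose $\zeta$ and $c_0$ so that $(c_0c_1)^m$ begins with $i$. Deleting this first letter and appending $i^*$ gives a reduced word $\mathbf i$ for $w_0$. It has $n_i=m-1$ and $n_{i^*}=m+1$, and every other letter occurs $m$ times. Let $\mathbf j$ be its image under $*$. The length~\eqref{eq:Shuffle} is then $rm^2-2$.\qed

\subsection{Proofs of the corollaries}
Corollary~\ref{cor:Words} follows from Theorem~\ref{thm:Flip} and~\eqref{eq:Shuffle}.

For Corollary~\ref{cor:Surface}, let $V_0$ be the set of vertices on the flipped edge and in its two faces. In a suitable seed subordinate to $\T$, the quiver on $V_0$ is that of $q$. No arrows join $V_0$ to the remaining faces. We define $\gamma_0$ as before, and append paths in the remaining faces so that it has the same endpoints as the given sequence.

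Extend each test point by giving it coordinate $1$ on the remaining faces and coordinate $M^2$ on the remaining edges. A fixed sequence of mutations in $V_0$ leaves the former unchanged, and changes the latter by at most a constant multiple of $M$. So for $M$ large the extended points are still regular. The appended paths have the same number of red steps at both test points. Hence the right side of~\eqref{eq:Calibration} is the same as for the quadrilateral, and the lower bounds follow as above.\qed

\begin{thebibliography}{99}

\bibitem{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005).

\bibitem{BHIT} T.~Br\"ustle, S.~Hermes, K.~Igusa and G.~Todorov, \emph{Semi-invariant pictures and two conjectures on maximal green sequences}, J. Algebra 473 (2017).

\bibitem{CP} A.~Chin and P.~Pylyavskyy, \emph{Homomesy of tropical $T$-systems: finite type}, arXiv:2610.02548.

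\bibitem{FG} V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).

\bibitem{FGAmalg} V.~Fock and A.~Goncharov, \emph{Cluster $\mathcal X$-varieties, amalgamation, and Poisson-Lie groups}, in Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006.

\bibitem{GTZ} S.~Garoufalidis, D.~Thurston and C.~Zickert, \emph{The complex volume of $\SL(n,\C)$-representations of 3-manifolds}, Duke Math. J. 164 (2015).

\bibitem{GMS} A.~Garver, T.~McConville and K.~Serhiyenko, \emph{Minimal length maximal green sequences}, arXiv:1702.07313.

\bibitem{Gilles} S.~Gilles, \emph{Fock-Goncharov coordinates for semisimple Lie groups}, arXiv:2104.04941.

\bibitem{GS} A.~Goncharov and L.~Shen, \emph{Quantum geometry of moduli spaces of local systems and representation theory}, arXiv:1904.10491.

\bibitem{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).

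\bibitem{Ip} I.~Ip, \emph{Cluster realization of $\mathcal U_q(\mathfrak g)$ and factorizations of the universal $R$-matrix}, Selecta Math. 24 (2018).

\bibitem{Keller} B.~Keller, \emph{The periodicity conjecture for pairs of Dynkin diagrams}, Ann. of Math. 177 (2013).

\bibitem{Le1} I.~Le, \emph{Cluster structures on higher Teichm\"uller spaces for classical groups}, arXiv:1603.03523.

\bibitem{Le2} I.~Le, \emph{An approach to cluster structures on moduli of local systems for general groups}, arXiv:1606.00961.

\bibitem{Mizuno} Y.~Mizuno, \emph{Mutation sequences along weaves and amalgamation of braid varieties}, arXiv:2609.05833.

\bibitem{Muller} G.~Muller, \emph{The existence of a maximal green sequence is not invariant under quiver mutation}, Electron. J. Combin. 23 (2016).

\bibitem{NakCFT} T.~Nakanishi, \emph{Dilogarithm identities for conformal field theories and cluster algebras: simply laced case}, Nagoya Math. J. 202 (2011).

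\bibitem{NakDilog} T.~Nakanishi, \emph{Periodicities in cluster algebras and dilogarithm identities}, arXiv:1006.0632.

\bibitem{NakSync} T.~Nakanishi, \emph{Synchronicity phenomenon in cluster patterns}, J. London Math. Soc. 103 (2021).

\bibitem{NZ} T.~Nakanishi and A.~Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. 565 (2012).

\bibitem{SW} L.~Shen and D.~Weng, \emph{Cluster structures on double Bott-Samelson cells}, Forum Math. Sigma 9 (2021).

\bibitem{STT} D.~Sleator, R.~Tarjan and W.~Thurston, \emph{Rotation distance, triangulations, and hyperbolic geometry}, J. Amer. Math. Soc. 1 (1988).

\bibitem{Z} C.~Zickert, \emph{Fock-Goncharov coordinates for rank two Lie groups}, Math. Z. 294 (2020); arXiv:1605.08297.

\end{thebibliography}

\end{document}
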